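\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Exple}[The]{Example}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}

\begin{document}
\title[Analytic subsets of Cousin groups]{Cousin's theorem in higher codimension and the analytic subsets of Cousin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Ax's theorem for arbitrary closed analytic subsets of an abelian complex Lie group, in the complex directions of its maximal compact subgroup. We use it to determine, for every non-compact Cousin group, the least codimension of an analytic subset whose cohomology class vanishes. Finally we show that every proper analytic subset is Stein in almost every Cousin group, and in the Cousin groups of number fields with symmetric Galois group.
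\end{abstract}
\maketitle

\section{Introduction}

Let $G=V/\Lambda$ be the quotient of a complex vector space of dimension $n$ by a discrete subgroup. It is a \emph{Cousin group}, or toroidal group, if all its holomorphic functions are constant. The largest complex subspace $F$ of $\R\Lambda$ then has dense image in the real torus $\R\Lambda/\Lambda$. The number $m=\dim_\C F$ is the \emph{type} of $G$, and $\Lambda$ has rank $n+m$. The compact tori are the case $m=n$.

Hypersurfaces in these groups are well understood. A non-zero effective divisor on a Cousin group never has a topologically trivial line bundle. This goes back to Cousin \cite{Cousin} for $m=1$ (see also \cite{HM}) and is due to Vogt \cite{Vogt} in general. Battisti and Oeljeklaus \cite{BO} extended it to open sets whose inverse image in $V$ is convex. The positivity of the Chern class along $F$ underlies the theory of meromorphic functions on $G$, see \cite{CC} and \cite{AK}. It shows that a general Cousin group of type $m\geq2$ has no hypersurface.

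These results rest on factors of automorphy, and they leave two questions open. Up to which codimension does Cousin's theorem hold? And which analytic subsets does a general Cousin group contain? The compact case is a poor guide here. Every non-compact Cousin group contains closed subgroups $(\C^*)^{n-m}$, hence many transcendental subvarieties, and some of these are homologous to zero. We know of no earlier answer in codimension greater than one.

We answer both questions. The main tool is an analytic version of Ax's theorem \cite{Ax} on the intersections of algebraic subvarieties with analytic subgroups. Ax's theorem is false for analytic subsets in general (Example~\ref{ExAx}). We show that it remains true for subgroups tangent to $F$.

Throughout, $U\subset G$ is a \emph{convex tube}, that is, the inverse image of a non-empty convex open subset of $V/\R\Lambda$. The reader may take $U=G$. Analytic subsets of $U$ are always closed, and $\pi:V\to G$ is the projection.

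The paper is arranged as follows. Section~2 contains the preliminaries and the proof of:

\medskip
\noindent\textbf{Theorem~\ref{ThAx}.} \emph{Let $A\subset\pi^{-1}(U)$ be a connected complex submanifold of positive dimension, whose affine span is parallel to a subspace $L\subset F$. Let $Y$ be the smallest analytic subset of $U$ containing $\pi(A)$, and $H$ the smallest closed complex subgroup of $G$ containing $\pi(L)$. Then $H$ is a Cousin group and}
\[\dim Y\geq\dim A+\dim H-\dim L.\]

For a non-compact Cousin group $G$, let $\kappa(G)$ be the least type of a non-compact quotient of $G$ by a closed connected complex subgroup. One has $1\leq\kappa(G)\leq m$. We call $G$ \emph{simple} if its only closed Cousin subgroups are $0$ and $G$. In Section~3 we prove:

\medskip
\noindent\textbf{Theorem~\ref{ThClass}.} \emph{Let $G$ be a non-compact Cousin group. The least codimension of a non-empty pure-dimensional analytic subset of $U$ with vanishing real cohomology class is $\kappa(G)+1$.}

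\medskip
\noindent\textbf{Theorem~\ref{ThSimple}.} \emph{Let $G$ be a simple Cousin group of type $m$, and $Y\subset U$ an irreducible analytic subset of codimension $p$. Then $Y$ is Stein if and only if $p\geq m$. If $p\leq m$, the class of $Y$ restricts to a non-zero $(p,p)$-form on $F$.}

\medskip
Since $\kappa(G)\geq1$, Theorem~\ref{ThClass} contains the results on divisors of \cite{Cousin}, \cite{Vogt} and \cite{BO}. Section~4 answers the second question:

\medskip
\noindent\textbf{Theorems~\ref{ThGeneric} and~\ref{ThField}.} \emph{In almost every Cousin group of dimension $n$ and type $m$, every proper analytic subset of a convex tube is Stein, of dimension at most $n-m$. The same holds in the Cousin group of a number field which is not totally real and whose Galois group is the full symmetric group.}

\medskip
The bound $n-m$ is attained. For $m=n$ one recovers the classical fact that the proper analytic subsets of a general compact torus are finite.

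\section{Preliminaries}

In this section $G=V/\Lambda$ is any connected abelian complex Lie group. We put
\[R=\R\Lambda,\qquad F=R\cap iR,\qquad m=\dim_\C F.\]
The images in $G$ of the translates of $F$ are called \emph{leaves}. The projection $\rho:G\to V/R$ is proper, and $U=\rho^{-1}(\Omega)$ with $\Omega$ convex and open. A real subspace of $R$ is \emph{rational} if it is spanned by elements of $\Lambda$. All tangent spaces of $G$ are identified with $V$.

We use two standard facts, see \cite[Chapter~1]{AK}.
\begin{enumerate}
\item[a)] The group $G$ is a Cousin group if and only if $R+iR=V$ and $F$ lies in no proper rational subspace of $R$.
\item[b)] (Remmert--Morimoto) The group $G$ is isomorphic to $\C^a\times(\C^*)^b\times G_0$, where $G_0$ is a Cousin group.
\end{enumerate}
The trivial group counts as a Cousin group. By a), every other Cousin group has type at least $1$.

\subsection{Closed subgroups}

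\begin{Lem}\label{LemSub}
\begin{enumerate}
\item[1.] Let $R'\subset R$ be a rational subspace such that $R'\cap F$ is a complex subspace, and let $W=R'+iR'$. Then $W\cap R=R'$ and $\pi(W)$ is closed in $G$.
\item[2.] Let $\pi(W)$ be a closed Cousin subgroup of $G$, of type $m'$. Then $R'=W\cap R$ is rational, $W=R'+iR'$, and $R'\cap F=W\cap F$ has complex dimension $m'$. In particular $G$ has only countably many closed Cousin subgroups.
\item[3.] In the situation of \textup{2}, suppose that $G$ is a Cousin group. Then $G/\pi(W)$ has type $m-m'$, and it is compact if and only if $W+F=V$.
\end{enumerate}
\end{Lem}

\begin{proof}
1. Let $a,b\in R'$ with $a+ib\in R$. Then $ib\in R$, so $b\in R'\cap F$, and therefore $ib\in R'$. This gives $W\cap R=R'$. The map $W/(W\cap\Lambda)\to W/R'$ is proper, and $W/R'\to V/R$ is linear and injective. Their composite is proper and factors through $G$. Hence $W/(W\cap\Lambda)\to G$ is proper.

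2. The group $\pi(W\cap R)=\pi(W)\cap\pi(R)$ is a closed connected subgroup of the torus $R/\Lambda$. So $R'$ is rational, and it is the real span of $W\cap\Lambda$. Fact a) gives $W=R'+iR'$. Moreover $R'\cap iR'=W\cap F=R'\cap F$.

3. Let $n'=\dim W$. The periods of the quotient span the image of $R$ in $V/W$. This image generates $V/W$ over $\C$, and its real dimension is $(n+m)-(n'+m')$. So the type is $m-m'$. The quotient is compact exactly when $m-m'=n-n'$, which means $\dim(W+F)=n$.
\end{proof}

\subsection{Tangent spaces and pluriharmonic functions}

Let $Y\subset U$ be an irreducible analytic subset, and let $T_yY\subset V$ be its Zariski tangent space at $y$. For a complex subspace $E\subset V$ and an integer $j$, put
\[\Sigma_j(E)=\{y\in Y:\ \dim(T_yY\cap E)\geq j\}.\]
This is an analytic subset of $U$. Indeed, $T_yY$ is locally the common kernel of the differentials of finitely many generators of the ideal of $Y$, so $\Sigma_j(E)$ is defined by the vanishing of minors.

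We write $Y^E$ for the set of regular points of $Y$ at which $\dim(T_yY\cap E)$ takes its generic value. It is the complement in $Y$ of a proper analytic subset, hence a connected manifold. The locally defined projection $Y^E\to V/E$ has constant rank. The rank theorem then gives:

\begin{Lem}\label{LemRank}
The subspace $T_yY+E$ is locally constant along the fibres of the projection $Y^E\to V/E$.
\end{Lem}

\begin{proof}
Locally the image is a submanifold $S$ of $V/E$. At every point $y$ above $s\in S$ one has $(T_yY+E)/E=T_sS$.
\end{proof}

Fix a resolution of singularities $\mu:Y'\to Y$, see \cite{Wl}. Thus $Y'$ is a connected manifold, and $\mu$ is proper and an isomorphism over $Y_{\rm reg}$. We regard $Y_{\rm reg}$ as an open subset of $Y'$.

Let $\omega$ be a constant K\"ahler form on $V$, and let $\eta$ be the pull-back to $V$ of a constant K\"ahler form on $V/F$. Both descend to $G$. The next lemma integrates against a transverse volume form, as one does with the foliation cycles of Ruelle and Sullivan \cite{RS}.

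\begin{Lem}\label{LemStokes}
Let $u$ be a real pluriharmonic function on $Y'$. Then $du$ vanishes on $T_yY\cap F$ for every $y\in Y^F$.
\end{Lem}

\begin{proof}
Let $e$ be the dimension of $T_yY\cap F$ on $Y^F$. We may assume $e\geq1$, and we put $r=\dim Y-e$. Choose a smooth function $\chi\geq0$ with compact support in $\Omega$, and let $\Theta$ be the pull-back of $(\chi\circ\rho)\,\eta^r$ to $Y'$. It has compact support, since $\rho\circ\mu:Y'\to\Omega$ is proper.

We claim that $\Theta$ is closed. The $1$-form $d(\chi\circ\rho)$ vanishes on $F$. So, at a point $y\in Y^F$, the form $d(\chi\circ\rho)\wedge\eta^r$ comes from $T_yY/(T_yY\cap F)$. This space has real dimension $2r$ and the form has degree $2r+1$. Hence $d\Theta=0$ on $Y^F$, and on $Y'$ by density.

Since $dd^cu=0$, Stokes' theorem gives
\[0=\int_{Y'}d\big(u\,d^cu\wedge\omega^{e-1}\wedge\Theta\big)=\int_{Y'}du\wedge d^cu\wedge\omega^{e-1}\wedge\Theta.\]
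The last integrand is non-negative. It is positive at any point $y\in Y^F$ where $\chi(\rho(y))>0$ and $du$ does not vanish on $T_yY\cap F$. As $\chi$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Ax's theorem for analytic subsets}

In the next statement $A$ need not be closed; it may be an arbitrarily small piece of a curve.

\begin{The}\label{ThAx}
Let $A\subset\pi^{-1}(U)$ be a connected complex submanifold of positive dimension, whose affine span is parallel to a subspace $L\subset F$. Let $Y$ be the smallest analytic subset of $U$ containing $\pi(A)$, and $H$ the smallest closed complex subgroup of $G$ containing $\pi(L)$. Then $H$ is a Cousin group and
\[\dim Y\geq\dim A+\dim H-\dim L.\]
More precisely, $Y$ is irreducible and $T_yY+L$ is the Lie algebra of $H$ for every $y\in Y^L$.
\end{The}

\begin{proof}
By Baire's theorem and the identity principle, $\pi(A)$ lies in one irreducible component of $Y$. So $Y$ is irreducible. The identity principle also shows that $Y$ and $L$ do not change when $A$ is replaced by a non-empty connected open subset. No proper analytic subset of $Y$ contains $\pi(A)$, so we may assume that
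\[\pi(A)\subset Y^L\cap Y^F.\]
Note that $L$ is the sum of the tangent spaces of $A$. Let $\Lambda_Y\subset\Lambda$ be the image of the fundamental group of $Y'$, and let $R_Y$ be its real span.

\emph{Step 1: the space $T_yY+L$ does not depend on $y\in Y^L$.} The manifold $A$ lies in a fibre of $V\to V/L$. By Lemma~\ref{LemRank} there is a subspace $W$ with $T_yY+L=W$ for all $y\in\pi(A)$. Then $\pi(A)$ lies in the analytic set $\Sigma_{\dim Y}(W)$, which must be all of $Y$. Thus $T_yY\subset W$ on $Y_{\rm reg}$. Comparing dimensions, we get
\begin{equation}\label{eqW}
T_yY+L=W\qquad\text{for all }y\in Y^L.
\end{equation}
The constant $1$-forms that vanish on $W$ pull back to zero on $Y'$. Their periods on $Y'$ vanish, so $R_Y\subset W$.

\emph{Step 2: the space $R_Y\cap F$ is complex.} Let $\ell$ be a real linear form on $V$ which vanishes on $\Lambda_Y$. The form $d\ell$ has no periods on $Y'$, so it is the differential of a pluriharmonic function. By Lemma~\ref{LemStokes}, $\ell$ vanishes on $T_yY\cap F$ for $y\in Y^F$. This proves
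\[T_yY\cap F\subset R_Y\qquad\text{for all }y\in Y^F.\]
In particular $R_Y$ contains the tangent spaces of $A$, so $L\subset R_Y$. Since $L\subset F$, equation \eqref{eqW} now gives, for $y\in Y^L\cap Y^F$,
\[W\cap F=(T_yY\cap F)+L\subset R_Y.\]
Together with $R_Y\subset W$, this shows that $R_Y\cap F=W\cap F$.

\emph{Step 3: every holomorphic function $f$ on $Y'$ is constant.} By Lemma~\ref{LemStokes}, $f$ takes a constant value $c$ on $\pi(A)$. The set $\mu(f^{-1}(c))$ is analytic by Remmert's proper mapping theorem. It contains $\pi(A)$, so it equals $Y$. Hence $f=c$.

\emph{Step 4: conclusion.} A complex linear form which vanishes on $\Lambda_Y$ defines a holomorphic function on $Y'$. By Step~3 it vanishes on the tangent spaces of $Y_{\rm reg}$. It also vanishes on $L\subset R_Y$, hence on $W$ by \eqref{eqW}. Therefore $W=R_Y+iR_Y$. By Step~2 and Lemma~\ref{LemSub}, the subgroup $\pi(W)$ is closed.

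If $H_1$ is any closed complex subgroup containing $\pi(L)$, a translate of $H_1$ contains $\pi(A)$, hence $Y$. By \eqref{eqW}, the Lie algebra of $H_1$ contains $W$. So $H=\pi(W)$, and $Y$ lies in a translate of $H$.

Write $H=\C^a\times(\C^*)^b\times H_0$ with $H_0$ a Cousin group. By Step~3, $Y$ lies in a translate of $H_0$. So $H_0$ contains $\pi(L)$, and $H=H_0$.

Finally, at a point $y\in\pi(A)$ we have $\dim(T_yY\cap L)\geq\dim A$. The inequality follows from \eqref{eqW}.
\end{proof}

\begin{Exple}\label{ExAx}
The hypothesis $L\subset F$ cannot be dropped. Take $G=\C^3/\Z^3$ and
\[A=\{(z,\ iz^3,\ \sqrt2\,z+\sqrt3\,iz^3):\ z\in\C\}.\]
Here $L$ is the plane $z_3=\sqrt2z_1+\sqrt3z_2$. Its real points are dense in $\R^3/\Z^3$, so $H=G$. For $z=x+iy$, the first two coordinates have imaginary parts $y$ and $x^3-3xy^2$. Hence $A\to G$ is proper and $Y=\pi(A)$ is a curve, whereas $\dim A+\dim H-\dim L=2$.
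\end{Exple}

Theorem~\ref{ThAx} has the following consequence for an arbitrary analytic subset.

\begin{Cor}\label{CorW}
Let $Y\subset U$ be an irreducible analytic subset. There is a closed Cousin subgroup $\pi(W)$ of $G$ such that
\[T_yY\cap F\ \subset\ W\ \subset\ T_yY+F\qquad\text{for all }y\in Y^F.\]
\end{Cor}

\begin{proof}
If $T_yY\cap F=0$ on $Y^F$, take $W=0$. Otherwise fix $y\in Y^F$. Let $A$ be a lift to $V$ of a small connected neighbourhood of $y$ in its fibre for $Y^F\to V/F$. Apply Theorem~\ref{ThAx} to $A$. We obtain a subspace $L\subset F$, an irreducible analytic set $Z\subset Y$ and a closed Cousin subgroup $\pi(W_y)$.

On the one hand, $T_yY\cap F$ is a tangent space of $A$, so it lies in $L\subset W_y$. On the other hand, choose $a\in\pi(A)\cap Z^L$. By Lemma~\ref{LemRank},
\[W_y=T_aZ+L\subset T_aY+F=T_yY+F.\]

So each $y\in Y^F$ satisfies both inclusions for some $W$, and by Lemma~\ref{LemSub} only countably many $W$ occur. The spaces $T_yY\cap F$ and $T_yY+F$ form holomorphic vector bundles over $Y^F$. For a given $W$, the two inclusions therefore define an analytic subset of the connected manifold $Y^F$. By Baire's theorem one of these subsets is all of $Y^F$.
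\end{proof}

\section{Analytic subsets of Cousin groups}

From now on $G$ is a Cousin group of dimension $n$ and type $m$.

\subsection{Cohomology classes}

The tube $U$ retracts onto a translate of $R/\Lambda$. Hence $H^j(U,\Q)$ is the space of real alternating $j$-forms on $R$ that take rational values on $\Lambda$. We call such forms \emph{rational}.

An analytic subset $Y\subset U$ of pure codimension $p$ has a fundamental class $c(Y)\in H^{2p}(U,\Q)$, see \cite{BH}. Let $c$ be any constant real form on $V$ extending $c(Y)$. Then
\begin{equation}\label{eqPD}
\int_Y\gamma=\int_Uc\wedge\gamma
\end{equation}
for every closed form $\gamma$ of degree $2n-2p$ with compact support in $U$.

\begin{Def}
An irreducible analytic subset $Y\subset U$ is \textbf{transverse} if $T_yY+F=V$ for $y\in Y^F$.
\end{Def}

\begin{Lem}\label{LemClass}
Let $Y\subset U$ be an analytic subset of pure codimension $p\leq m$. The restriction of $c(Y)$ to $F$ has type $(p,p)$. It is non-zero if some irreducible component of $Y$ is transverse.
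\end{Lem}

\begin{proof}
Let $\chi\geq0$ be a non-zero smooth function with compact support in $\Omega$. The form $\Theta=(\chi\circ\rho)\,\eta^{n-m}$ is closed on $U$, since it comes locally from a form of top degree on $V/F$. Apply \eqref{eqPD} to $\gamma=\beta\wedge\Theta$, where $\beta$ is a constant form of degree $2m-2p$. We get
\[\int_Y\beta\wedge\Theta=C_\chi\,\frac{(c\wedge\beta)|_F}{\omega^m|_F},\qquad C_\chi=\int_U\omega^m\wedge\Theta>0.\]
The left-hand side vanishes when $\beta$ has type $(a,b)$ with $a\neq b$. So $c|_F$ has type $(p,p)$.

For $\beta=\omega^{m-p}$ the integrand on the left is non-negative. It is positive at the regular points $y$ where $T_yY+F=V$ and $\chi(\rho(y))>0$. If a component is transverse, such points exist for a suitable $\chi$, and then $c|_F\neq0$.
\end{proof}

\begin{Lem}\label{LemTorus}
The group $G$ contains a closed subgroup isomorphic to $(\C^*)^{n-m}$.
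\end{Lem}

\begin{proof}
This is well known. Choose $n-m$ elements of $\Lambda$ whose images form a basis of $R/F$. Their real span $R'$ satisfies $R'\cap F=0$, and Lemma~\ref{LemSub} applies to it.
\end{proof}

Suppose that $G$ is not compact. Recall that $\kappa(G)$ is the least type of a non-compact quotient of $G$ by a closed connected complex subgroup. These quotients are non-trivial Cousin groups and $G$ is one of them, so $1\leq\kappa(G)\leq m$.

\begin{The}\label{ThClass}
Let $G$ be a non-compact Cousin group. The least codimension of a non-empty pure-dimensional analytic subset of $U$ with vanishing real cohomology class is $\kappa(G)+1$.
\end{The}

\begin{proof}
Write $\kappa=\kappa(G)$. Let $Y$ be an irreducible analytic subset of codimension $p$ which is not transverse. Let $\pi(W)$ be the subgroup given by Corollary~\ref{CorW}, and let $m'=\dim(W\cap F)$ be its type. For $y\in Y^F$ we have
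\[W+F\subset T_yY+F\neq V.\]
By Lemma~\ref{LemSub}, the quotient $G/\pi(W)$ is non-compact and has type $m-m'$. Hence $m-m'\geq\kappa$. Since $T_yY\cap F\subset W\cap F$, we also have
\[m'\geq\dim(T_yY\cap F)\geq(n-p)+m-(n-1)=m-p+1.\]
It follows that $p\geq\kappa+1$. So every irreducible analytic subset of codimension at most $\kappa$ is transverse. By Lemma~\ref{LemClass}, every non-empty analytic subset of pure codimension at most $\kappa$ has a non-zero class.

Conversely, let $q:G\to G''$ be a non-compact quotient of type $\kappa$. By Lemma~\ref{LemTorus}, $G''$ contains a closed subgroup $S\cong(\C^*)^k$ of codimension $\kappa$, with $k\geq1$. Consider
\[D=\{z\in S:\ z_1=1\},\qquad B=\{z\in S:\ z_1\in[1,\infty)\}.\]
The complex submanifold $q^{-1}(D)$ has codimension $\kappa+1$. It is the boundary of the properly embedded oriented real submanifold $q^{-1}(B)$, so its class vanishes. A suitable translate of it meets $U$, and the intersection is the required subset.
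\end{proof}

\subsection{Stein subsets}

We say that $Y$ is \emph{discrete along the leaves} if $\pi^{-1}(Y)$ meets every translate of $F$ in a discrete set.

\begin{Prop}\label{PropStein}
An analytic subset $Y\subset U$ is Stein if and only if it is discrete along the leaves.
\end{Prop}

\begin{proof}
Suppose that $Y$ is not discrete along the leaves. Then $\pi^{-1}(Y)$ contains a manifold $A$ as in Theorem~\ref{ThAx}. By Step~3 of its proof, every holomorphic function on $Y$ is constant on $\pi(A)$. So $Y$ is not Stein.

Now suppose that $Y$ is discrete along the leaves. By Narasimhan's theorem \cite{Nar}, a complex space with a strictly plurisubharmonic exhaustion is Stein. We construct such a function by a standard patching argument. Use linear coordinates $z=(z',z'')$ in which $F=\{z''=0\}$.

Centre the coordinates at a point of $Y$. This point is isolated in $Y\cap\{z''=0\}$. So there are an arbitrarily small $r>0$ and an arbitrarily small ball $B''$ such that $Y$ does not meet $\{r/2\leq|z'|\leq r\}\times\overline{B''}$. Choose a smooth function $\chi(z'')\geq0$ with compact support in $B''$ and $\chi(0)>0$. Choose also a smooth function $\tau(z')\geq0$ with compact support in $\{|z'|<r\}$, equal to $1$ on $\{|z'|\leq r/2\}$. Extend $\tau\chi^2|z'|^2$ by zero to $U$.

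Near a point of $Y$, this function coincides with $0$ or with $\chi^2|z'|^2$. By the Cauchy--Schwarz inequality, the Levi form of $\chi^2|z'|^2$ on a vector $(v',v'')$ is at least
\[\tfrac12\chi^2|v'|^2-C|v''|^2.\]
Add up a locally finite family of such functions, chosen so that the sets $\{|z'|<r/2,\ \chi>0\}$ cover $Y$. We obtain a smooth function $\theta\geq0$ on $U$ whose Levi form at $y\in Y$ is at least
\[a(y)|v'|^2-C(y)|v''|^2,\]
where $a>0$ and $C$ is locally bounded.

Let $\varphi$ be a smooth exhaustion of $\Omega$ with positive definite Hessian. Then $\varphi\circ\rho$ is an exhaustion of $U$, and its Levi form is semipositive with kernel exactly $F$. If $h$ is convex and increases fast enough, the function $\theta+h\circ\varphi\circ\rho$ is strictly plurisubharmonic near $Y$. It restricts to an exhaustion of $Y$.
\end{proof}

\begin{The}\label{ThSimple}
Let $G$ be a simple Cousin group of type $m$, and $Y\subset U$ an irreducible analytic subset of codimension $p$. Then $Y$ is Stein if and only if $p\geq m$. If $p\leq m$, the class of $Y$ restricts to a non-zero $(p,p)$-form on $F$.
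\end{The}

\begin{proof}
If $p<m$, every non-empty intersection of $\pi^{-1}(Y)$ with a translate of $F$ has dimension at least $m-p>0$. By Proposition~\ref{PropStein}, $Y$ is not Stein.

Conversely, suppose that $Y$ is not Stein. By the same proposition, $\pi^{-1}(Y)$ contains a manifold $A$ as in Theorem~\ref{ThAx}. The corresponding closed Cousin subgroup $H$ is non-trivial, so $H=G$. Therefore
\[\dim Y\geq\dim A+n-\dim L\geq1+n-m,\]
that is, $p<m$.

Finally let $p\leq m$. In Corollary~\ref{CorW} we have $W=V$ or $W=0$. In the first case $Y$ is transverse. In the second case $T_yY\cap F=0$ on $Y^F$, which forces $p=m$ and $T_yY+F=V$. In both cases Lemma~\ref{LemClass} applies.
\end{proof}

\begin{Exple}
Simplicity is needed for both assertions. Let $G=E\times G_1$, where $E$ is an elliptic curve and $G_1$ is a Cousin group of dimension $2$ and type $1$. The curve $E\times\{0\}$ has codimension $m=2$. It is compact, and its class in $H^4(G,\R)$ is zero. Here $\kappa(G)=1$, in accordance with Theorem~\ref{ThClass}.
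\end{Exple}

\section{Cousin groups with only Stein subvarieties}

\subsection{A criterion}

\begin{Prop}\label{PropCrit}
Let $G$ be a Cousin group satisfying the following conditions:
\begin{enumerate}
\item[1.] There is no proper rational subspace $R'\subset R$ for which $R'\cap F$ is a non-zero complex subspace.
\item[2.] For $0<p<m$, no rational $2p$-form on $R$ restricts to a non-zero form of type $(p,p)$ on $F$.
\end{enumerate}
Then every proper analytic subset of a convex tube in $G$ is Stein, of dimension at most $n-m$.
\end{Prop}

\begin{proof}
Let $\pi(W)$ be a closed Cousin subgroup different from $0$ and $G$. By Lemma~\ref{LemSub}, the subspace $W\cap R$ contradicts condition~1. So $G$ is simple.

By Theorem~\ref{ThSimple} and condition~2, every irreducible component of a proper analytic subset $Y$ has codimension at least $m$, and is therefore Stein. The components form a locally finite family, so $Y$ is discrete along the leaves. It is Stein by Proposition~\ref{PropStein}.
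\end{proof}

The dimension $n-m$ is always attained, by Lemma~\ref{LemTorus}.

\subsection{Almost all Cousin groups}

Put $R=\R^{n+m}$ and $\Lambda=\Z^{n+m}$, with $1\leq m\leq n$. Fix a real subspace $F\subset R$ of dimension $2m$ which lies in no proper rational subspace. For a complex structure $J$ on $F$, set
\[V_J=(R\otimes\C)/F_J^{0,1},\qquad G_J=V_J/\Lambda.\]
The space $R$ embeds in $V_J$. One has $R+iR=V_J$ and $R\cap iR=F$, and multiplication by $i$ acts on $F$ as $J$. So $G_J$ is a Cousin group of dimension $n$ and type $m$. Every such group arises from some pair $(F,J)$.

The complex structures on $F$ form a real-analytic manifold $\mathcal J$. Its two connected components are conjugacy classes under $\mathrm{GL}^+(F)$.

\begin{The}\label{ThGeneric}
For every $F$ as above, there is a countable union of nowhere dense real-analytic subsets of $\mathcal J$ outside which the following holds. Every proper analytic subset of a convex tube in $G_J$ is Stein, of dimension at most $n-m$. In particular this holds for almost every $J$.
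\end{The}

\begin{proof}
The elements of a component of $\mathcal J$ span a non-zero ideal of the simple Lie algebra $\mathfrak{sl}(F)$. So they span $\mathfrak{sl}(F)$.

Let $R'$ be a proper rational subspace with $R'\cap F\neq0$. By the choice of $F$ we have $R'\cap F\neq F$, so this subspace is not invariant under $\mathfrak{sl}(F)$. The set of those $J$ that preserve it is real-analytic and contains no component of $\mathcal J$. It is therefore nowhere dense.

Let $0<p<m$, and let $c$ be a rational $2p$-form with $c|_F\neq0$. The form $c|_F$ has type $(p,p)$ exactly when it is annihilated by $J$, acting as a derivation. But $\mathfrak{sl}(F)$ annihilates no non-zero element of $\bigwedge^{2p}F^*$. So these $J$ also form a nowhere dense real-analytic set.

There are countably many $R'$ and $c$. Outside the union of the corresponding sets, Proposition~\ref{PropCrit} applies.
\end{proof}

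\subsection{Cousin groups of number fields}

Let $K$ be a number field of degree $N=s+2t$, with $s$ real embeddings and $t\geq1$ pairs of complex embeddings. Let $P$ be a set containing one embedding from each pair. The real embeddings and those in $P$ map $\mathcal O_K$ onto a discrete subgroup $\Lambda$ of $V=\C^{s+t}$. We put $G_K=V/\Lambda$. Here
\[R=\R^s\times\C^t,\qquad F=\{0\}\times\C^t,\qquad m=t,\qquad n-m=s.\]
For $s\geq1$ these are the Cousin groups that occur in the construction of Oeljeklaus and Toma \cite{OT}. The quasi-abelian ones among them are studied in \cite{Oel}.

\begin{The}\label{ThField}
Suppose that the Galois group of the normal closure of $K$ is the symmetric group $S_N$. Then $G_K$ is a Cousin group, and every proper analytic subset of a convex tube in $G_K$ is Stein, of dimension at most $s$.
\end{The}

\begin{proof}
Let $\mathcal E$ be the set of embeddings of $K$ in $\C$. We have $R=K\otimes\R$, so $R\otimes\C=\C^{\mathcal E}$, with coordinates $x_\sigma$ for $\sigma\in\mathcal E$. For $I\subset\mathcal E$, let $\C^I$ be the corresponding coordinate subspace. The type decomposition of $F\otimes\C$ is $\C^P\oplus\C^{\overline P}$.

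Let $c=\sum_{|I|=j}c_I\,dx_I$ be a non-zero rational $j$-form. Its coefficients lie in the normal closure of $K$, and $c_{gI}=\pm g(c_I)$ for every $g$ in the Galois group. This group is transitive on the $j$-element subsets of $\mathcal E$. Hence
\begin{equation}\label{eqAll}
c_I\neq0\qquad\text{for every $I$ with }|I|=j.
\end{equation}

Taking $j=1$, we see that $F$ lies in no rational hyperplane. Since $R+iR=V$, the group $G_K$ is a Cousin group.

Take $j=2p$ with $0<p<t$. Choose $I$ consisting of $p+1$ elements of $P$ and $p-1$ elements of $\overline P$. By \eqref{eqAll}, the form $c|_F$ has a non-zero component of type $(p+1,p-1)$. This proves condition~2 of Proposition~\ref{PropCrit}.

Finally, let $R'\subset R$ be a rational subspace of codimension $e\geq1$. Apply \eqref{eqAll} to the wedge product of $e$ rational equations of $R'$. It shows that all the maximal minors of this system of equations are non-zero. Therefore
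\[\dim_\C\big((R'\otimes\C)\cap\C^I\big)=\max(0,|I|-e)\qquad\text{for all }I\subset\mathcal E.\]
Suppose that $R'\cap F$ is a non-zero complex subspace. Its complexification is then the direct sum of its intersections with $\C^P$ and $\C^{\overline P}$, and both are non-zero. This gives $2t-e=2(t-e)$, which contradicts $e\geq1$. So condition~1 holds as well, and Proposition~\ref{PropCrit} applies.
\end{proof}

\begin{Cor}
Let $U$ be a convex tube in one of the groups of Theorems~\ref{ThGeneric} and~\ref{ThField}.
\begin{enumerate}
\item[1.] No germ of a complex curve in a leaf is contained in a proper analytic subset of $U$.
\item[2.] A non-zero section of a holomorphic vector bundle of rank less than $m$ on $U$ vanishes nowhere.
\end{enumerate}
\end{Cor}

\begin{proof}
The first assertion follows from Proposition~\ref{PropStein}. For the second, a non-empty zero set would be a proper analytic subset of codimension less than $m$.
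\end{proof}

\end{document}
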